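\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Nef anticanonical class and vanishing $c_2$]{K\"ahler varieties with nef anticanonical class and vanishing second Chern number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we first determine the equality case of Miyaoka's inequality $\widehat c_2\geq 0$ for compact K\"ahler klt varieties with nef anticanonical class. Equality holds exactly for quasi-\'etale quotients of tori and of $\PP^1$-bundles over tori. This settles the anticanonical K\"ahler klt case of a question of Iwai, Jinnouchi and Zhang. We then let the polarization degenerate. We show that $\widehat c_2(X)\cdot\alpha^{n-2}=0$ for a nef and big class $\alpha$ if and only if $\alpha$ defines a crepant contraction of $X$ onto such a quotient which is an isomorphism over the complement of a set of codimension three. The latter statement is new for smooth projective varieties as well.
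\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Yau's theorem \cite{Yau}, a compact K\"ahler manifold with $c_1=0$ satisfies $c_2\cdot\omega^{n-2}\geq0$, and equality forces it to be covered by a torus. This has been extended in several directions. Singular varieties with $c_1=0$ were treated by Shepherd-Barron and Wilson \cite{SBW} and by Greb, Kebekus and Peternell \cite{GKPa}, and the general K\"ahler klt case by Claudon, Graf and Guenancia \cite{CGG}. Following Miyaoka \cite{Miy}, one can also assume only that $K_X$ or $-K_X$ is nef. For $-K_X$ nef, equality was characterized for projective manifolds by Cao \cite{Cao13} and Ou \cite{Ou}, for projective klt varieties by Iwai, Matsumura and M\"uller \cite{IMM}, and for K\"ahler manifolds by Matsumura, Wang, Wu and Zhang \cite{MWWZ}. In these four papers the polarization is ample or K\"ahler.

Our goal is to characterize equality when $-K_X$ is nef and $X$ is both singular and non-projective, and to do so for degenerate polarizations too. There are two reasons for this.

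First, Iwai, Jinnouchi and Zhang \cite[Theorem 1.3]{IJZ} recently proved
\begin{equation}\label{IJZ inequality}
\widehat c_2(X)\cdot\alpha_1\cdots\alpha_{n-2}\geq0
\end{equation}
for every compact klt variety $X$ with $-K_X$ nef and all nef and big classes $\alpha_i$. Here $\widehat c_2$ is the orbifold second Chern class. They ask for the structure of $X$ in the case of equality, and point out that this is unresolved for K\"ahler klt varieties \cite[Question 5.3]{IJZ}. The same problem is raised in \cite[Section 1.2]{ZZZ}.

Second, new examples appear on the boundary of the K\"ahler cone. For Calabi--Yau threefolds they are the $c_2$-contractions of \cite{SBW,OS}. When $K_X\not\equiv0$, one cannot simply contract the polarization and apply the known theorems to the target. The target need not be $\Q$-Gorenstein, its anticanonical class need not be nef, and $\widehat c_2$ can increase under a contraction.

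All varieties below have dimension $n\geq2$.

\subsection{Equality for K\"ahler classes}
We call $M$ a \emph{model manifold} if it is a complex torus, or a K\"ahler $\PP^1$-bundle over a complex torus with $-K_M$ nef. A \emph{model quotient} is a quotient of a model manifold by a finite group acting freely in codimension one.

\begin{thm}\label{Kahler theorem}
Let $X$ be a compact K\"ahler klt variety with $-K_X$ nef, and let $\omega_1,\dots,\omega_{n-2}$ be K\"ahler classes. Then $\widehat c_2(X)\cdot\omega_1\cdots\omega_{n-2}=0$ if and only if $X$ is a model quotient.
\end{thm}

In particular, equality forces $X$ to have only quotient singularities.

\subsection{Equality for nef and big classes}
Theorem \ref{Kahler theorem} is the case $f=\mathrm{id}$ of our main result. In it, $X$ itself is not required to be K\"ahler.

\begin{thm}\label{Main theorem}
Let $X$ be a compact klt variety with $-K_X$ nef. Let $f:X\to Z$ be a bimeromorphic morphism onto a normal compact K\"ahler variety, and let $\omega_1,\dots,\omega_{n-2}$ be K\"ahler classes on $Z$. The following are equivalent.
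\begin{enumerate}
\item $\widehat c_2(X)\cdot f^*\omega_1\cdots f^*\omega_{n-2}=0$.
\item $Z$ is a model quotient, $K_X=f^*K_Z$, and $f$ is an isomorphism over the complement of an analytic subset of $Z$ of codimension at least three.
\end{enumerate}
\end{thm}

\begin{cor}\label{Nef and big}
Let $X$ be a compact K\"ahler klt variety with $-K_X$ nef, and let $\alpha$ be any nef and big class. Then $\widehat c_2(X)\cdot\alpha^{n-2}=0$ if and only if $\alpha$ is the pull-back of a K\"ahler class by a morphism $f:X\to Z$ as in Theorem \ref{Main theorem}(2). In particular, $\widehat c_2(X)\cdot\alpha^{n-2}>0$ whenever $-K_X$ has numerical dimension at least two.
\end{cor}

\begin{proof}
The class $\alpha$ is nef, and $\alpha-K_X$ is nef and big. The transcendental base-point-free theorem of Hacon and Xie \cite[Theorem 1.4]{HX} states that such a class is the pull-back of a K\"ahler class by a morphism $f$ with connected fibers onto a normal compact K\"ahler variety. Since $\alpha$ is big, $f$ is bimeromorphic, and Theorem \ref{Main theorem} applies. The last assertion is proved in Section \ref{End}.
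\end{proof}

\begin{rmk}
\begin{itemize}
\item Nontrivial contractions occur for smooth $X$. Let $C$ be the elliptic curve with an automorphism of order three, and let $V$ be the blow-up of the $27$ singular points of $C^3/\mu_3$. Then $V\times\PP^1\to(C^3\times\PP^1)/\mu_3$ satisfies (2), although $V\times\PP^1$ is simply connected.
\item We do not treat the parts of \cite[Question 5.3]{IJZ} where $K_X$ is nef, or where the classes in \eqref{IJZ inequality} are not pull-backs of K\"ahler classes from one common variety $Z$.
\end{itemize}
\end{rmk}

\subsection{Sketch of the proof}
Write $\eta=c_1(-K_X)$ and $\alpha=f^*\omega$. The class $\alpha^{n-2}$ does not see the part of $X$ lying over a set of codimension three in $Z$, so we work on the complement $X^\circ$ of such a part. There are four steps.
\begin{enumerate}
\item The discriminant of a sheaf can only drop when we pass from $X$ to $Z$. If a stable sheaf has discriminant zero on $X$, it is projectively flat on $Z$ and nothing is lost along the exceptional divisors. Hence it is projectively flat on $X^\circ$.
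\item The tangent bundle of $X^\circ$ has a filtration with projectively flat quotients, whose first Chern classes are nonnegative multiples of $\eta$. The natural polarization here is $\eta\cdot\alpha^{n-2}$, which does not come from $Z$. An elementary Lorentzian inequality lets us replace it by $\alpha^{n-1}$.
\item On a finite cover, the part of degree zero is the differential of the Albanese map.
\item The Albanese fibers have dimension at most one. Otherwise the filtration defines a pencil on them which violates the positivity of relative canonical classes.
\end{enumerate}
That $Z$ is klt and $f$ is crepant is proved last.

The comparison in (1) is an orbifold version, with an equality case, of Chen's observation that a pull-back minimizes the discriminant \cite{Chen}; see also Langer's local Chern classes \cite{Lan}. The use of generic nefness in (2) goes back to \cite{Miy,Ou}. Studying the monodromy of the graded pieces in (3) follows the strategy of \cite{IM,IMM}.

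\section{Preliminary results}
We fix $f:X\to Z$ as in Theorem \ref{Main theorem} and a K\"ahler class $\omega$ on $Z$. We write $\alpha$ and $\eta$ for the pull-backs of $\omega$ and $c_1(-K_X)$ to any space over $X$. All resolutions are taken to be K\"ahler.

\subsection{The singularities of $Z$}
\begin{lem}\label{Singularities}
\begin{enumerate}
\item The map $f$ factors as $X\to X^-\to Z$, where $X^-$ is klt, $X\to X^-$ is crepant, and $-K_{X^-}$ is ample over $Z$.
\item There is a small projective morphism $X^+\to Z$ with $X^+$ klt and K\"ahler. In particular, $Z$ is klt outside a set of codimension at least three.
\item Locally on $Z$ there is a boundary $D$ such that $(Z,D)$ is klt. The same holds for every quasi-\'etale cover of $Z$. So these spaces have rational singularities.
\end{enumerate}
\end{lem}

\begin{proof}
The divisor $-K_X$ is nef and big over $Z$. It is therefore semiample over $Z$ by the relative base-point-free theorem \cite{Nak}, which gives (1). Locally over $Z$, a general $D^-\sim_\Q-K_{X^-}$ makes $(X^-,D^-)$ klt, and its image in $Z$ gives (3).

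Let $X^+$ be the relative canonical model of $X^-$ over $Z$. It exists and is klt by \cite{DHP,Fuj}. On a common resolution, the difference $R$ of the pull-backs of $K_{X^-}$ and $K_{X^+}$ is effective and exceptional over $X^+$, and $-R$ is nef over $Z$. Suppose the fiber of $X^+$ over $z$ has positive dimension. Then $R$ is negative on some curve over $z$, so $\Supp R$ contains the whole fiber over $z$ by \cite[Lemma 3.39]{KM}. As $R$ is exceptional over $X^+$, no divisor of $X^+$ is contracted in $Z$.
\end{proof}

\subsection{Chern numbers}
A klt variety has quotient singularities outside an analytic set of codimension at least three, and a reflexive sheaf on it is an orbibundle outside such a set \cite{GK,KO}. We always use the standard orbifold structure, whose local groups contain no reflections.

We denote by $Z^\circ\subset Z$ the complement of an analytic set of codimension at least three, and put $X^\circ=f^{-1}(Z^\circ)$. We allow ourselves to shrink $Z^\circ$ finitely many times. Thus $X^\circ$ and $Z^\circ$ are orbifolds, and the reflexive sheaves under consideration are orbibundles on them. Let $U\subset Z^\circ$ be the smooth open set over which $f$ is an isomorphism. Its complement in $Z$ has codimension at least two.

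For dimension reasons, $H^{2n-4}_c(Z^\circ,\R)\cong H^{2n-4}(Z,\R)$. So, as in \cite{GK,Chen}, the class $\alpha^{n-2}$ has a representative with compact support in $X^\circ$, and Chern numbers against it are integrals over the orbifold $X^\circ$. For a reflexive sheaf $\cE$ of rank $r$ on $X$, put
$$
\Delta(\cE)=2r\widehat c_2(\cE)-(r-1)\widehat c_1(\cE)^2,\qquad
\delta(\cE)=\tfrac1r\,\Delta(\cE)\cdot\alpha^{n-2}.
$$

Let $\widehat X\to X$ be a resolution, and define
$$
q(x,y)=x\cdot y\cdot\alpha^{n-2},\qquad N=H^{1,1}(\widehat X,\R)/\ker q.
$$
By the Hodge index theorem, $q$ has signature $(1,\dim N-1)$ on $N$. Divisors lying over $Z\setminus Z^\circ$ belong to $\ker q$. Choose $l$ such that $(\det\cE)^{[l]}$ is invertible on $X^\circ$, and take its reflexive pull-back to $\widehat X$. Its first Chern class, divided by $l$, is a well-defined element $c(\cE)\in N$.

For a nef class $\beta$ on $X$, the \emph{$\beta$-slope} of $\cE$ is $q(c(\cE),\beta)/r$. The slopes of subsheaves are bounded above, so Harder--Narasimhan filtrations exist by the argument of \cite{GKPb}. The sheaf $\cE$ is $\alpha$-stable exactly when $\cE_Z:=(f_*\cE)^{**}$ is $\omega$-stable.

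Consider a filtration of $\cE$ by saturated subsheaves. Let $\cG_i$ be the reflexive hulls of the graded pieces, $r_i$ their ranks, and $\xi_i=c(\cG_i)/r_i-c(\cE)/r$. Additivity of the Chern character (see \cite[Section 3]{IJZ}) gives
\begin{equation}\label{Additivity}
\delta(\cE)=\sum_i\delta(\cG_i)+2\tau-\sum_ir_i\,q(\xi_i,\xi_i).
\end{equation}
Here $\tau=\sum_V m_V\,V\cdot\alpha^{n-2}$ with $m_V>0$, where $V$ runs over the subvarieties of codimension two along which the filtration is not one by sub-orbibundles. Thus $\tau\geq0$. If $\tau=0$, each $f(V)$ has codimension at least three, and after shrinking we get a filtration by sub-orbibundles on $X^\circ$.

\subsection{The kernel of $q$}
\begin{lem}\label{Kernel}
Every $x\in\ker q$ is a linear combination of divisors whose images in $Z$ have codimension at least three. Consequently, after shrinking:
\begin{enumerate}
\item $x$ restricts to zero over $X^\circ$;
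\item a reflexive sheaf $L$ of rank one with $c(L)=0$ has a flat holomorphic connection on $X^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent $\alpha$ by the pull-back of a K\"ahler form on $Z$, and let $\theta$ be a K\"ahler form on $\widehat X$. Let $\phi_t$ be the harmonic representative of $x$ for the metric $\alpha_t=\alpha+t\theta$. By the Hodge--Riemann relations, $\|\phi_t\|^2_{L^2(\alpha_t)}$ is a fixed linear combination of $x^2\cdot\alpha_t^{n-2}$ and $(x\cdot\alpha_t^{n-1})^2/\alpha_t^n$. It therefore tends to zero with $t$.

The metrics $\alpha_t$ converge to a metric on $U$, so $x$ pairs to zero with closed forms of compact support in $U$. Hence $x|_U=0$, and $x$ is the class of a divisor $D$ which is exceptional over $Z$. Now
$$
0=q(D,D)=\sum_W(D|_{S_W})^2\,(W\cdot\omega^{n-2}).
$$
Here $W$ runs over the centers of codimension two in $Z$, and $S_W$ is the preimage of a general surface germ transverse to $W$. The intersection form on the exceptional curves of $S_W$ is negative definite. So no component of $D$ has a center of codimension two. This proves the first assertion and (1).

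In (2) the class is rational, so $D$ can be chosen rational. A power of $L$ then agrees over $X^\circ$ with a topologically trivial line bundle on $\widehat X$, and such a bundle is flat. This gives a flat connection on $L$ outside codimension two in $X^\circ$. It extends in the orbifold charts by Hartogs' theorem.
\end{proof}

We also need the following standard fact. Let $\zeta$ be a product of $p$ nef classes on a compact K\"ahler manifold of dimension $d$, and let $\beta$ be nef and big. Then
\begin{equation}\label{Vanishing}
\zeta\cdot\beta^{d-p}=0\quad\Longrightarrow\quad\zeta=0.
\end{equation}
Indeed, $\beta-\theta$ is pseudo-effective for some K\"ahler class $\theta$. So $\zeta\cdot\theta^{d-p}=0$, and $\zeta$ is the class of a positive current of mass zero.

\subsection{Results from the literature}
We collect the remaining theorems that we quote.

\begin{thm}[Generic nefness, {\cite[Section 4.1]{IJZ}}]\label{Generic nefness}
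Let $X$ be a compact klt variety with $-K_X$ nef. Every torsion-free quotient of $T_X$ has nonnegative degree with respect to any $n-1$ nef and big classes.
\end{thm}

Letting $\eta+\epsilon\alpha$ tend to $\eta$, we see that quotients of $T_X$ have nonnegative $\eta$-slope as well as nonnegative $\alpha$-slope.

\begin{thm}\label{BG}
Let $(Z,\omega)$ be a normal compact K\"ahler variety.
\begin{enumerate}
\item \cite{Chen} Reflexive tensor products of stable reflexive sheaves on $Z$ are polystable.
\item \cite[Theorem A]{GP}, \cite{FO} Suppose that, outside codimension three, $Z$ has quotient singularities and the stable reflexive sheaf $\cG$ is an orbibundle. Then $\Delta(\cG)\cdot\omega^{n-2}\geq0$. If equality holds, $\cG$ is locally free and projectively flat on $Z_{reg}$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Proposition 5.3, Theorem 7.8]{Cam}}]\label{Special}
Let $Y$ be a compact K\"ahler manifold which is special, that is, no rank one subsheaf of $\Omega^p_Y$ with $p>0$ has Kodaira dimension $p$. Then the Albanese map of $Y$ is surjective with connected fibers, and every linear representation of $\pi_1(Y)$ has virtually abelian image.
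\end{thm}

\begin{thm}\label{Positivity}
Let $Y$ be a compact K\"ahler manifold, and let $B$ be a $\Q$-divisor with simple normal crossing support and coefficients in $[0,1)$.
\begin{enumerate}
\item \cite[Theorem D]{Wang}, \cite[Theorem 3.5]{Cao17} Let $Y\to A$ be a fibration onto a torus. If $K_Y+B$ is numerically equivalent to an effective $\Q$-divisor on the general fiber, then $K_Y+B$ is pseudo-effective.
\item \cite[Theorem 1.1]{CP} If $Y$ is projective, a foliation whose minimal slope is positive for some movable class has algebraic leaves.
\item \cite[Theorem 3.4]{CP} Let $Y$ be projective, and let $\cF$ be the foliation defined by a fibration onto a curve. If $K_Y+B$ is pseudo-effective on the general fiber, then $K_\cF+B$ is pseudo-effective.
\end{enumerate}
\end{thm}

\section{Bogomolov--Gieseker inequality for the degenerate class}

\subsection{Stable sheaves}
We call an orbibundle projectively flat if its bundle of endomorphism algebras has a flat holomorphic connection.

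\begin{prop}\label{Stable case}
Let $\cG$ be an $\alpha$-stable reflexive sheaf on $X$. Then $\delta(\cG)\geq0$. If equality holds, then after shrinking $\cG$ is projectively flat on all of $X^\circ$.
\end{prop}

\begin{proof}
Let $r=\rank\cG$. Take the main components of the fiber products over $Z$ of the charts of $X^\circ$ and $Z^\circ$, and resolve them functorially. This gives an orbifold $\mathcal W$ with proper orbifold maps to $X^\circ$ and $Z^\circ$, both isomorphisms over $U$.

The pull-backs of $\cG$ and $\cG_Z$ to $\mathcal W$ are orbibundles, and they are identified over $U$. So the difference of their discriminants is a class supported over $Z^\circ\setminus U$. Its push-forward is a combination of the components $W$ of $Z^\circ\setminus U$ of dimension $n-2$. Therefore
\begin{equation}\label{Loss}
\Delta(\cG)\cdot\alpha^{n-2}=\Delta(\cG_Z)\cdot\omega^{n-2}+\sum_Wk_W\,(\overline W\cdot\omega^{n-2}).
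\end{equation}

To compute $k_W$, take a general two-dimensional ball transverse to $W$ in a chart of $Z^\circ$. Its preimage is an orbifold surface $S$ with a compact exceptional curve. Let $E$ be the restriction of $\cG$ to $S$. A frame $v_1,\dots,v_r$ of $\cG_Z$ trivializes $E$ away from the exceptional curve, and is meromorphic along it. Up to a positive factor, $k_W$ is the discriminant of $E$ relative to this trivialization.

The saturations of the spans of $v_1,\dots,v_i$ filter $E$. The graded pieces have the form $I_i\otimes\cO_S(D_i)$, where $D_i$ is exceptional and $I_i$ is an ideal of finite colength. Let $\ell\geq0$ be the total orbifold colength. The relative Chern character is given by $c_1=\sum D_i$ and $\mathrm{ch}_2=\frac12\sum D_i^2-\ell$. So the relative discriminant is
$$
2r\ell-\sum_{i<j}(D_i-D_j)^2.
$$
This is nonnegative, since the intersection form on exceptional curves is negative definite. Now \eqref{Loss} and Theorem \ref{BG}(2) give $\delta(\cG)\geq0$.

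Suppose $\delta(\cG)=0$. Then $\cG_Z$ is projectively flat on $Z_{reg}$, hence on the orbifold $Z^\circ$ by Hartogs' theorem. Moreover every $k_W$ vanishes. So all $D_i$ equal one divisor $D$, and $rD$ is the divisor of $v_1\wedge\dots\wedge v_r$. Reordering the frame shows that every $v_i$ is a holomorphic section of $E(-D)$. The determinant of these sections vanishes nowhere, so they form a frame of $E(-D)$.

Shrink $Z^\circ$ so that every divisor of $\mathcal W$ outside $U$ dominates some $W$. By the above, the identification of $\End\cG$ with $\End\cG_Z$ extends across the general point of each such divisor, and hence over $\mathcal W$. So the flat connection on $\End\cG|_U$ becomes holomorphic on $\mathcal W$. At a general point of a divisor of $X^\circ$, the map $\mathcal W\to X^\circ$ is a cyclic cover in charts, and invariant holomorphic one-forms descend along such a cover. The connection is thus holomorphic in codimension one on $X^\circ$, and it extends to $X^\circ$.
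\end{proof}

\subsection{Change of polarization}
The next statement converts semistability for a nef class on $X$ into information about $\alpha$-stable sheaves.

\begin{prop}\label{Change}
Let $\beta$ be a nef class on $X$ with $q(\alpha,\beta)>0$, and let $\cE$ be a $\beta$-semistable reflexive sheaf. Choose a filtration of $\cE$ whose graded pieces $\cG_i$ are $\alpha$-stable with nonincreasing $\alpha$-slopes. Then $\delta(\cE)\geq0$. If equality holds, then after shrinking:
\begin{enumerate}
\item on $X^\circ$ the filtration is by sub-orbibundles, and the $\cG_i$ are projectively flat;
\item $\xi_i\in\R\beta$ for all $i$, and $\xi_i=0$ if $q(\beta,\beta)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the quadratic form
$$
P(\xi)=2q(\xi,\alpha)q(\xi,\beta)-q(\alpha,\beta)q(\xi,\xi).
$$
After rescaling $\alpha$ and $\beta$, choose Lorentzian coordinates on $N$ with $\alpha=(1,0)$ and $\beta=(1,v)$, where $|v|\leq1$. For $\xi=(t,x)$ we find
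$$
P(\xi)=(1-|v|^2)t^2+|x-tv|^2.
$$
Thus $P\geq0$, and $P(\xi)=0$ only if $\xi$ is as in (2).

Put $a_i=q(\xi_i,\alpha)$ and $s_j=\sum_{i\leq j}r_i\,q(\xi_i,\beta)$. The $a_i$ are nonincreasing. By semistability $s_j\leq0$, and the last $s_j$ is zero. Summation by parts gives
$$
\sum_ir_i\,q(\xi_i,\alpha)q(\xi_i,\beta)=\sum_j(a_j-a_{j+1})s_j\leq0.
$$
Together with \eqref{Additivity}, this yields
$$
\delta(\cE)\geq\sum_i\delta(\cG_i)+2\tau+\frac1{q(\alpha,\beta)}\sum_ir_iP(\xi_i).
$$
Each term on the right is nonnegative. If they all vanish, we get (2), and (1) follows from $\tau=0$ and Proposition \ref{Stable case}.
\end{proof}

\section{Proof of the main theorem}
The implication $(2)\Rightarrow(1)$ is immediate. The Chern number can be computed on $Z^\circ$, hence on the model manifold $M$. There $c_2(M)=0$, because $T_M$ is trivial or an extension of a trivial bundle by a line bundle.

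Assume (1). For small $\epsilon>0$, the classes $\omega_i-\epsilon\omega$ are K\"ahler. Expanding the product and applying \eqref{IJZ inequality} to each term gives
$$
\widehat c_2(X)\cdot\alpha^{n-2}=0.
$$
By \eqref{Vanishing}, either $\eta=0$ or $\eta\cdot\alpha^{n-1}>0$.

\subsection{The filtration of the tangent bundle}
\begin{prop}\label{Filtration}
After shrinking, $T_{X^\circ}$ has a filtration by sub-orbibundles with projectively flat quotients $\cG_i$ such that
$$
c(\cG_i)=r_i\lambda_i\eta,\qquad\lambda_1\geq\lambda_2\geq\dots\geq0.
$$
If $\eta=0$, we take all $\lambda_i$ to be zero.
\end{prop}

\begin{proof}
Put $e=q(\eta,\eta)\geq0$. Then $\delta(T_X)=-\frac{n-1}ne$.

Suppose $e=0$. Take $\beta=\alpha$ if $\eta=0$, and $\beta=\eta$ otherwise. Then $T_X$ has $\beta$-slope zero, so it is $\beta$-semistable by Theorem \ref{Generic nefness}. Proposition \ref{Change} gives the filtration. The $\lambda_i$ are nonincreasing because the $\alpha$-slopes are. The last one is nonnegative by Theorem \ref{Generic nefness}.

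Suppose $e>0$. Let $\cE_j$ be the reflexive hulls of the Harder--Narasimhan factors of $T_X$ for $\eta$. Denote their ranks by $n_j$ and their slopes by $\mu_1>\mu_2>\dots\geq0$. Then $\sum n_j\mu_j=e$, and $\delta(\cE_j)\geq0$ by Proposition \ref{Change}. By \eqref{Additivity} and the Hodge index theorem,
$$
e+\sum_j\delta(\cE_j)+2\tau=\sum_j\frac{q(c(\cE_j),c(\cE_j))}{n_j}\leq\sum_j\frac{n_j\mu_j^2}e\leq\mu_1\leq\frac e{n_1}.
$$
So equality holds throughout. It follows that $\tau=0$, that there are exactly two factors, and that
$$
n_1=1,\qquad c(\cE_1)=\eta,\qquad c(\cE_2)=0,\qquad\delta(\cE_2)=0.
$$
We conclude by applying Proposition \ref{Change} to $\cE_2$ with $\beta=\eta$.
\end{proof}

Let $T_+\subset T_{X^\circ}$ be the step of the filtration formed by the pieces with $\lambda_i>0$. Put
$$
Q=T_{X^\circ}/T_+,\qquad m=\rank T_+,\qquad k=n-m.
$$
If $\lambda_i=0$, then $\det\cG_i$ is flat by Lemma \ref{Kernel}, so $\cG_i$ itself is flat.

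\subsection{Finite covers}
The map $\pi_1(U)\to\pi_1^{orb}(X^\circ)$ is surjective. So a subgroup of finite index in $\pi_1^{orb}(X^\circ)$ defines a quasi-\'etale cover $Z'\to Z$, a finite normal cover $X'\to X$, and a bimeromorphic morphism $f':X'\to Z'$. We call these covers \emph{admissible}, and write $X'^\circ$, $Z'^\circ$, $U'$ for the preimages of $X^\circ$, $Z^\circ$, $U$. The map $X'^\circ\to X^\circ$ is \'etale as a map of orbifolds. Any finite \'etale cover of $Z'$ is again admissible.

Let $Y$ be a log resolution of $X'$ and of the exceptional locus of $f'$. Since $X$ is klt and $X'\to X$ is ramified only along exceptional divisors,
\begin{equation}\label{Adjunction}
K_Y+B\equiv-\eta+E.
\end{equation}
Here $B$ and $E$ are effective $\Q$-divisors, both exceptional over $Z'$, and the coefficients of $B$ are less than one.

\begin{lem}\label{Y special}
The manifold $Y$ is special, and $\pi_1(Y)\cong\pi_1(Z')$.
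\end{lem}

\begin{proof}
By Theorem \ref{Generic nefness}, the maximal slope of $\Omega^{[1]}_Z$ is at most zero. This property passes to quasi-\'etale covers. By Theorem \ref{BG}(1), it then holds for every $\Omega^{[p]}_{Z'}$. On the other hand, a line bundle on $Y$ of positive Kodaira dimension has positive degree against $\alpha^{n-1}$. So it cannot embed in $\Omega^p_Y$.

Takayama \cite{Tak} proved that resolving a klt pair does not change the fundamental group. This applies locally on $Z'$ by Lemma \ref{Singularities}(3), and gives the second assertion.
\end{proof}

\begin{prop}\label{Flag}
There is an admissible cover with the following properties.
\begin{enumerate}
\item On $X'^\circ$, the bundle $T_+$ has a full flag of sub-orbibundles. Its successive quotients $L_1,\dots,L_m$ satisfy $c_1(L_j)=\nu_j\eta$ in $H^2(X'^\circ,\R)$, where $\nu_1\geq\dots\geq\nu_m>0$.
\item The bundle $Q$ is the pull-back of a locally free sheaf $Q'$ on all of $Z'$, and $Q'$ is an iterated extension of flat line bundles.
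\end{enumerate}
\end{prop}

\begin{proof}
Let $\rho$ be the direct sum of the monodromy representations of all the $\End\cG_i$ and of those $\cG_i$ with $\lambda_i=0$. It is also a representation of $\pi_1(U)=\pi_1(X^+_{reg})$.

A compact klt variety has a maximally quasi-\'etale cover, on which every local system on the regular locus extends to the whole space; see \cite{GKPa}, and \cite[Section 2]{ZZZ} for the analytic case. So the local monodromy groups of $\rho$ at points of $X^+$ are finite. By Selberg's lemma, the image of $\rho$ is torsion-free on some admissible cover. The local monodromy is then trivial, and $\rho$ extends to the corresponding cover of $X^+$. Taking $Y$ to dominate that cover, we see that $\rho$ is a representation of $\pi_1(Y)=\pi_1(Z')$.

Its image is virtually abelian by Lemma \ref{Y special} and Theorem \ref{Special}. After a finite \'etale cover, the Zariski closure of the image is connected and abelian. So the projective monodromy of each $\cG_i$ preserves a full flag. The quotients of this flag have real Chern class $c_1(\cG_i)/r_i$, which is $\lambda_i\eta$ by Lemma \ref{Kernel}. This proves (1). It also shows that $Q$ is an iterated extension of flat line bundles pulled back from $Z'$.

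Let $V$ be locally free on $Z'$. The spaces $X'^\circ$ and $Z'$ have rational singularities. In particular $Z'$ is Cohen--Macaulay, and $Z'\setminus Z'^\circ$ has codimension at least three. By the Leray spectral sequence and Scheja's theorem \cite{Sch},
$$
H^1(X'^\circ,f'^*V)\cong H^1(Z'^\circ,V)\cong H^1(Z',V).
$$
So the extensions defining $Q$ descend to $Z'$ one after another. This proves (2).
\end{proof}

\subsection{The Albanese map}
Let $a:Y\to A$ be the Albanese map. Since $Z'$ has rational singularities, $a$ factors through $Z'$. We use the same letter for the induced maps on $Z'$ and $X'$.

\begin{prop}\label{Albanese}
After a further finite \'etale cover, $\dim A=k$, and $a:X'^\circ\to A$ is a submersion of orbifolds with relative tangent bundle $T_+$.
\end{prop}

\begin{proof}
The projection $T\to Q$ is a one-form on $U'$ with values in $Q'$. Reflexive forms on a space with rational singularities extend to any resolution \cite{KS}. So we obtain $\sigma\in H^0(Y,\Omega^1_Y\otimes Q')$, of generic rank $k$.

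Give $\cO_Y\oplus Q'$ the Higgs field which sends $1$ to $\sigma$ and vanishes on $Q'$. This Higgs bundle is an iterated extension of flat line bundles with zero Higgs field. On a compact K\"ahler manifold, iterated extensions of stable Higgs bundles with vanishing Chern classes correspond to local systems, compatibly with pull-back \cite[Section 3]{Sim}. By Theorem \ref{Special}, after a finite \'etale cover our local system has free abelian monodromy. It then comes from $A$, so it is trivial on a general fiber of $a$. Hence $\sigma$ vanishes along the general fiber, and $\dim A\geq k$.

Conversely, the duals of the $L_j$ define sheaves of negative degree on $Z'$. So every holomorphic one-form on $Y$ vanishes on $T_+$, and is a section of $Q'^*$. A flat line bundle has at most a one-dimensional space of sections. Hence $\dim A\leq h^0(Q'^*)\leq k$.

Thus $\dim A=k$. As $a$ is surjective, the map $a^*\Omega^1_A\to Q'^*$ is generically an isomorphism. Its determinant is a nonzero section of a flat line bundle, so it vanishes nowhere. Therefore the differential of $a$ on $X'^\circ$ is the projection $T\to Q$.
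\end{proof}

\subsection{The fibers of the Albanese map}
\begin{prop}\label{Fibers}
We have $m\leq1$. If $m=1$, then $\eta$ has positive degree on the general fiber of $a$.
\end{prop}

\begin{proof}
Assume $m\geq1$, so that $\eta\neq0$. Let $F$ be a general fiber of $Y\to A$. If $\eta|_F=0$, then $K_Y+B$ is pseudo-effective by \eqref{Adjunction} and Theorem \ref{Positivity}(1). This is impossible, because $(K_Y+B)\cdot\alpha^{n-1}=-\eta\cdot\alpha^{n-1}<0$. So $\eta|_F\neq0$, which proves the second assertion.

Now suppose $m\geq2$. Let $F_0\subset Z'$ and $F^\circ\subset X'^\circ$ be the corresponding fibers. The variety $F_0$ is normal with rational singularities, $F\to F_0$ is a resolution, and $F_0\setminus Z'^\circ$ has codimension at least three in $F_0$. The orbifold $F^\circ$ has tangent bundle $T_+$.

By \eqref{Vanishing} we have $\eta\cdot\alpha^{m-1}\cdot F>0$. So $\Omega^{[2]}_{F_0}$ is filtered by rank one sheaves of negative degree, and $H^0(F,\Omega^2_F)=0$. Hence $F$ is projective. Then $F_0$ is a K\"ahler Moishezon variety with rational singularities, so it is projective by \cite{Nam}. Let $H$ be the pull-back to $F$ of a very ample divisor on $F_0$. Again $\eta\cdot H^{m-1}>0$.

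Let $\cF\subset T_F$ be the saturated subsheaf defined by the kernel of $T_+\to L_m$. We take slopes with respect to $H^{m-1}$, which does not see divisors exceptional over $F_0$. The minimal slope of $\cF$ is positive by Proposition \ref{Flag}(1). Since $\nu_i+\nu_j>\nu_m$, the Lie bracket induces the zero map $\Lambda^2\cF\to L_m$. So $\cF$ is a foliation of codimension one.

By Theorem \ref{Positivity}(2), $\cF$ is defined by a rational map $\varphi$ to a curve. Blow up $F$ so that $\varphi$ becomes a fibration, and adjust $B$ and $E$ so that \eqref{Adjunction} holds on $F$. Let $\Phi$ be a general fiber of $\varphi$.

We claim that $\eta|_\Phi=0$. In the charts of $F^\circ$ the foliation is regular, so $\varphi$ is a meromorphic function of a single transverse coordinate. Thus $\varphi$ is holomorphic on $F^\circ$, and $d\varphi$ trivializes $L_m$ along its general fiber in $F^\circ$. Since $\nu_m>0$, the class $\eta$ has degree zero on compact curves in that fiber. The intersection of $\Phi$ with $m-2$ general members of $|H|$ lies over $Z'^\circ$. Hence $\eta\cdot H^{m-2}\cdot\Phi=0$. As $H|_\Phi$ is nef and big, the claim follows from \eqref{Vanishing}.

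By \eqref{Adjunction}, $K_F+B$ is therefore pseudo-effective on $\Phi$. Theorem \ref{Positivity}(3) shows that $K_\cF+B$ is pseudo-effective. But $B$ is exceptional over $F_0$, so
$$
(K_\cF+B)\cdot H^{m-1}=-(\nu_1+\dots+\nu_{m-1})\,\eta\cdot H^{m-1}<0.
$$
This contradiction shows that $m\leq1$.
\end{proof}

\subsection{End of the proof}\label{End}
By Propositions \ref{Albanese} and \ref{Fibers}, the local groups of $X'^\circ$ fix at least $n-1$ coordinate functions. They contain no reflections, so they are trivial. Hence $X'^\circ$ is a manifold, and $a:X'^\circ\to A$ is a submersion.

We will use the following observation. Suppose the constant vector fields of $A$ lift locally to $Z'$. Their flows then identify $Z'$ locally with the product of a fiber and an open subset of $A$. The fibers are thus normal of dimension at most one. So $Z'$ is smooth, and $a:Z'\to A$ is a submersion.

\subsubsection{The case $m=0$}
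Here $\eta=0$. So $X^-=Z$ in Lemma \ref{Singularities}, which means that $Z$ is klt and $f$ is crepant. The map $a$ is \'etale on $X'^\circ$. Hence $f'$ contracts nothing there, and $f$ is an isomorphism over $Z^\circ$. The constant vector fields lift to $U'$, and extend to $Z'$ by normality. So $Z'$ is \'etale over $A$, and is a torus.

\subsubsection{The case $m=1$}
Let $A^\circ$ be the complement of $a(Z'\setminus Z'^\circ)$. Since $\dim A=n-1$, the set $A\setminus A^\circ$ has codimension at least two. Let $P\subset X'^\circ$ be the preimage of $A^\circ$ in $X'$. The map $P\to A^\circ$ is a proper submersion, so it is a $\PP^1$-bundle by Proposition \ref{Fibers}.

\emph{Step 1: $f$ is an isomorphism outside codimension three in $Z$.} The class $\alpha$ has constant positive degree on the fibers of $P\to A^\circ$, and $a$ factors through $f'$. So $f'$ contracts nothing in $P$. As $a$ is a submersion on $X'^\circ$, the set $X'^\circ\setminus P$ has dimension at most $n-2$. The exceptional locus of $f'$ in $X'^\circ$ lies in this set, so its image has dimension at most $n-3$. The same then holds for $f$. We shrink $Z^\circ$ so that $X'^\circ=Z'^\circ$. Note also that $Z'\setminus P$ has codimension at least two.

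\emph{Step 2: $\eta^2=0$ on $Y$.} On $P$, the class $\eta$ is the first Chern class of the relative tangent bundle, so its square comes from the base. Hence $a_*(\eta^2)$ vanishes in $H^2(A^\circ,\R)=H^2(A,\R)$. Let $\kappa$ be the pull-back of a K\"ahler class on $A$, and put $t_j=\eta^j\cdot\kappa^{n-j}$. We have shown that $t_1>0$ and $t_2=0$. The Khovanskii--Teissier inequalities $t_2^{\,j-1}\geq t_1^{\,j-2}t_j$ give $t_j=0$ for all $j\geq2$. Therefore $\eta+\kappa$ is nef and big, and $\eta^2\cdot(\eta+\kappa)^{n-2}=0$. Now apply \eqref{Vanishing}.

Together with the case $m=0$, this proves the last assertion of Corollary \ref{Nef and big}.

\emph{Step 3: $Z$ is klt and $f$ is crepant.} Let $V$ be the finite normal cover of $X^-$ corresponding to $Z'$. The class $\eta$ is ample on the fibers of $V\to Z'$. By Step 2, these fibers have dimension at most one. By Step 1, the map $V\to Z'$ is then small.

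By the Leray--Hirsch theorem, there are $b>0$ and $u\in H^2(A,\R)$ such that $\alpha-b\eta-a^*u$ vanishes on $P$. On $Y$, this is therefore the class of an $\R$-divisor which is exceptional over $Z'$, and hence over $V$. The class is pulled back from $V$, so the divisor is zero by the negativity lemma \cite[Lemma 3.39]{KM}. A curve $C$ contracted by $V\to Z'$ would now satisfy
$$
0=\alpha\cdot C=b\,\eta\cdot C>0.
$$
So $V=Z'$ and $X^-=Z$.

\emph{Step 4: $Z'$ is a $\PP^1$-bundle over $A$.} On $Z'^\circ$ we have an exact sequence
$$
0\to\cO(-K_{Z'})\to T_{Z'}\to a^*T_A\to0.
$$
Since $Z'$ is klt, the sheaf $\cO(-K_{Z'})$ is Cohen--Macaulay \cite[Corollary 5.25]{KM}. By \cite{Sch}, its first cohomology vanishes on the intersection of $Z'^\circ$ with any Stein open subset of $Z'$. So the constant vector fields lift on these intersections, and the lifts extend by normality. By the observation above, $a:Z'\to A$ is a proper submersion. Its general fiber is $\PP^1$, so it is a $\PP^1$-bundle. Finally, $-K_{Z'}$ is nef because its pull-back $\eta$ is nef.

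\medskip
In both cases $Z'$ is a model manifold. The Galois closure of $Z'\to Z$ is \'etale over $Z'$ by purity of the branch locus, so it is again a model manifold. Hence $Z$ is a model quotient, and Theorem \ref{Main theorem} is proved. \qed

\end{document}
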